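# Minimax rates and exact constants for a low-rank covariance function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian process with covariance function $K$ is observed $n$ times in white noise of level $\sigma$. We find the minimax $L_2$-risk of estimating $K$, up to absolute constants, when the rank, the largest eigenvalue and an arbitrary ellipsoid norm of $K$ are bounded. The result holds for all values of the parameters and answers a question of Koltchinskii, Lounici and Tsybakov. One estimator without tuning parameters attains the rate on all these classes, up to an additive term $\sigma^4/n$. For Sobolev classes of finite rank we also find the exact asymptotic constant. It has Pinsker's form when the noise is small. For smoothness $s>1/2$ and large noise it is strictly larger.

## 1. Introduction

Consider $n$ independent copies $X_1,\dots,X_n$ of the process
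$$dX(t)=S(t)\,dt+\sigma\,dW(t),\qquad t\in[0,1],$$
where $\sigma>0$, $W$ is a Brownian motion, and $S$ is a centred Gaussian element of $L_2[0,1]$ independent of $W$. We want to estimate $K(t,u)=\mathbb E\,S(t)S(u)$ in the norm of $L_2([0,1]^2)$.

Koltchinskii, Lounici and Tsybakov (2016), cited below as KLT, studied the class $\overline{\mathcal K}_r(s,\rho;\lambda)$ of covariances with rank at most $r$, eigenvalues at most $\lambda$, and Sobolev norm of order $s$ at most $\rho$. They bounded the risk of a nuclear norm penalized estimator by a multiple of
$$\min\Big\{\rho^{\frac2{2s+1}}\Big(\frac{(\lambda+\sigma^2)^2r}{n}\Big)^{\frac{2s}{2s+1}},\ \rho^{\frac2{s+1}}\Big(\frac{(\lambda+\sigma^2)^2}{n}\Big)^{\frac s{s+1}}\Big\}.\tag{1}$$
They remarked that the order in $n$ is optimal, and asked how the minimax rate depends on $\sigma,\lambda,\rho,r$.

Most related work concerns curves sampled at discrete times; see Yao, Müller and Wang (2005), Hall, Müller and Wang (2006), and recently Gupta and Sriperumbudur (2026) and Yan and Yao (2026). For finite-dimensional spiked matrices whose spikes have comparable size, the dependence on the noise level was found by Cai, Ma and Wu (2015) in the spectral norm and by Cai, Xia and Zha (2024) in Schatten norms. A smoothness constraint ties the admissible eigenvalues to the frequencies, and those results do not cover it. To our knowledge the question of KLT has remained open, and no exact constant was known in this model.

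Our results are the following.

1. We determine the minimax risk up to absolute constants for every ellipsoid and all $n,r,\lambda,\sigma$, including $r=\infty$ (Theorems 3 and 6). Corollary 4 gives the Sobolev case explicitly. The bound (1) can be too large by an arbitrary factor.
2. We construct one estimator that adapts to all these classes without logarithmic loss (Theorem 5).
3. For every Sobolev class of finite rank we find the limit of the normalized minimax risk (Theorem 7). The analogue of the formula of Pinsker (1980) holds for small noise and can fail for large noise (Corollary 8).

The failure is caused by eigenvalues that tend to zero at the scale of the transition of Baik, Ben Arous and Péché (2005). The fixed point equation that describes them is known from Bayesian spiked matrix models (Lelarge and Miolane, 2019; Barbier and Reeves, 2020; Behne and Reeves, 2022). Our estimator for them follows the idea of linearizing message passing (Pak, Ko and Krzakala, 2023; Mergny, Ko and Krzakala, 2024; Yang, Sen and Lu, 2026). We prove the versions needed here.

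## 2. Definitions and notation

Fix an orthonormal basis $(e_k)$ of $L_2[0,1]$ and identify kernels with infinite matrices. The data are the sequences
$$x_i=\Big(\int e_k\,dX_i\Big)_{k\ge1}=S_i+\sigma z_i,$$
where the $z_i$ have i.i.d. standard normal entries. Put $\Sigma=K+\sigma^2I$ and $R=n^{-1}\sum x_ix_i^\top$. Since $l^{-1}\sum_{k\le l}x_{1k}^2\to\sigma^2$ almost surely, we may treat $\sigma$ as known.

We write $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ for the nuclear, Hilbert–Schmidt and spectral norms. The eigenvalues of $K$ are $\lambda_1\ge\lambda_2\ge\cdots$. The upper left $l\times l$ corner of $A$ is $A^{(l)}$, with $A^{(0)}=0$. In Sections 3–5, $c$ and $C$ are positive absolute constants.

Let $0\le a_1\le a_2\le\dots\le\infty$ with $a_j\to\infty$, and put $\|A\|_a^2=\sum_{j,k}a_j^2A_{jk}^2$, where $0\cdot\infty=0$. For $1\le r\le\infty$ and $0<\lambda<\infty$, let $\mathcal K_r(a,\lambda)$ be the set of covariances with
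$$\operatorname{rank}K\le r,\qquad \|K\|_\infty\le\lambda,\qquad \|K\|_a\le1 .$$
The Sobolev norm $\|\cdot\|_{s,2}$ has weights $j^s$, and $a_j=j^s/\rho$ gives $\overline{\mathcal K}_r(s,\rho;\lambda)$. The minimax risk on a class is
$$\mathfrak R_n(\mathcal K)=\inf_{\hat K}\sup_{K\in\mathcal K}\mathbb E\|\hat K-K\|_2^2 .$$
Define
$$\tau_m=\max\Big\{\sum_{k\le m}t_k:\ 0\le t_k\le\lambda,\ \sum_{k\le m}a_k^2t_k^2\le1\Big\},\qquad 
V_l=\frac{(\tau_{r\wedge l}+\sigma^2(r\wedge l))(\tau_{r\wedge l}+\sigma^2l)}{n},$$
$$\psi_n=\max_{l\ge1}\ \min\big\{a_l^{-2},\ (r\wedge l)\lambda^2,\ V_l\big\}.\tag{2}$$
The maximizer in $\tau_m$ can be taken nonincreasing. Hence $\tau_{2m}\le2\tau_m$ and $V_{2l}\le4V_l$.

**Lemma 1.** *Every covariance satisfies $\sum_ka_k^2\lambda_k^2\le\|K\|_a^2$ and $\|K-K^{(l)}\|_2^2\le2a_{l+1}^{-2}\|K\|_a^2$. In particular, $\operatorname{tr}K^{(l)}\le\tau_{r\wedge l}$ on $\mathcal K_r(a,\lambda)$.*

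*Proof.* We have $\|K\|_a^2=\sum_ja_j^2(K^2)_{jj}$. Ky Fan's inequality gives $\sum_{j>m}(K^2)_{jj}\ge\sum_{k>m}\lambda_k^2$ for all $m$, and summation by parts gives the first claim. By symmetry, $\|K-K^{(l)}\|_2^2\le2\sum_{j>l}(K^2)_{jj}$. Finally, $K^{(l)}$ has at most $r\wedge l$ nonzero eigenvalues, and the $k$-th is at most $\lambda_k$. ∎

## 3. The penalized estimator and its rate

We use the estimator of KLT with a smaller penalty, which does not involve $\lambda$. Let $\mu_l=4\sigma^2(\sqrt{l/n}+l/n)$ and
$$\hat A^{(l)}=\operatorname*{argmin}_{A=A^{(l)}\ge0}\big\{\|R^{(l)}-\sigma^2I^{(l)}-A\|_2^2+2\mu_l\|A\|_1\big\}=\big(R^{(l)}-(\sigma^2+\mu_l)I^{(l)}\big)_+ .$$
Put $r_l=1\vee\operatorname{rank}K^{(l)}$, $v_0(K)=0$, and
$$v_l(K)=n^{-1}(\operatorname{tr}K^{(l)}+\sigma^2r_l)(\operatorname{tr}K^{(l)}+\sigma^2l).$$
Thus $v_l(K)\le V_l$ on $\mathcal K_r(a,\lambda)$.

**Theorem 2.** *For all $K$ and all $n,l\ge1$,*
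$$\mathbb E\|\hat A^{(l)}-K\|_2^2\le\|K-K^{(l)}\|_2^2+Cv_l(K).$$

The corresponding term in KLT is $(\lambda_1+\sigma^2)^2(r\wedge l)l/n$, which is at least $v_l(K)$. The gain comes from comparing $\hat A^{(l)}$ with the unobserved matrix $\tilde K=n^{-1}\sum S_iS_i^\top$.

*Proof.* Work in $\mathbb R^l$ and write $\tau=\operatorname{tr}K^{(l)}$. We have $\mathbb E\|\tilde K^{(l)}-K^{(l)}\|_2^2\le2\tau^2/n$, so it suffices to prove
$$\mathbb E\|\hat A^{(l)}-\tilde K^{(l)}\|_2^2\le C\sigma^2l\,(\tau+\sigma^2r_l)/n.\tag{3}$$
Write $R^{(l)}-\sigma^2I=\tilde K^{(l)}+D+\sigma^2\Xi$, where $\Xi=n^{-1}\sum z_iz_i^\top-I$. The cross term $D$ satisfies $\mathbb E\|D\|_2^2\le4\sigma^2\tau l/n$. By Davidson and Szarek (2001), with probability at least $1-2e^{-t^2/2}$,
$$\|\Xi\|_\infty\le2y+y^2,\qquad y=(\sqrt l+t)/\sqrt n.\tag{4}$$
Obtain $\Xi_0$ by clipping the eigenvalues of $\sigma^2\Xi$ to $[-\mu_l,\mu_l]$. Integrating (4) over $t\ge\sqrt l$ gives
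$$\mathbb E\|\sigma^2\Xi-\Xi_0\|_2^2\le l\,\mathbb E(\sigma^2\|\Xi\|_\infty-\mu_l)_+^2\le C\sigma^4/n .$$

The map $A\mapsto A_+$ is the projection on a convex cone, so it is 1-Lipschitz. We may therefore replace $\hat A^{(l)}$ by $\hat B=(B-E)_+$, where $B=\tilde K^{(l)}$ and $E=\mu_lI-\Xi_0$. Note that $0\le E\le2\mu_lI$. As in Koltchinskii, Lounici and Tsybakov (2011), the variational inequality for the projection gives
$$\|B-\hat B\|_2^2\le\langle E,B-\hat B\rangle .$$
The right side is at most $2\mu_l\operatorname{tr}B$. It is also at most $2\mu_l\sqrt{r_l}\,\|B-\hat B\|_2$, since $B-\hat B\le B$ has at most $r_l$ positive eigenvalues. Hence $\mathbb E\|B-\hat B\|_2^2\le\min(4\mu_l^2r_l,\,2\mu_l\tau)$. The first bound gives (3) for $l\le n$, and the second for $l>n$. ∎

**Theorem 3.** *For all $a,r,\lambda,\sigma,n$, we have $\mathfrak R_n(\mathcal K_r(a,\lambda))\le C\psi_n$.*

*Proof.* Let $l$ be the largest index with $a_l^{-2}>\psi_n$, and $l=0$ if there is none. Then $\|K-K^{(l)}\|_2^2\le2\psi_n$ on the class. If $l=0$ or $(r\wedge l)\lambda^2\le\psi_n$, the zero estimator has risk at most $3\psi_n$. Otherwise (2) forces $V_l\le\psi_n$, and Theorem 2 applies. ∎

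Theorem 6 gives the matching lower bound. We now evaluate $\psi_n$ for Sobolev classes. Since $\|K\|_\infty\le\|K\|_{s,2}$, we may assume $\lambda\le\rho$. Put $m_0=(\rho/\lambda)^{2/(2s+1)}$. Let $\bar\tau(x)=\lambda x$ for $x\le m_0$, and for $x>m_0$ let
$$\bar\tau(x)=\lambda m_0\times\begin{cases}1,&s>1/2,\\ \sqrt{\log(ex/m_0)},&s=1/2,\\ (x/m_0)^{1/2-s},&s<1/2.\end{cases}$$

**Corollary 4.** *Up to factors depending only on $s$, the minimax risk on $\overline{\mathcal K}_r(s,\rho;\lambda)$ is the smallest of the three numbers*
$$\lambda^2(r\wedge m_0),\qquad 
\frac{\bar\tau(r)^2}{n}+\rho^{\frac2{2s+1}}\Big(\frac{\sigma^2(\bar\tau(r)+r\sigma^2)}{n}\Big)^{\frac{2s}{2s+1}},\qquad
\frac{\bar\tau(n\vee m_0)^2}{n}+\rho^{\frac2{s+1}}\Big(\frac{\sigma^4}{n}\Big)^{\frac s{s+1}} .$$
*The second is omitted if $r=\infty$.*

*Proof.* First, $\tau_m\asymp\bar\tau(m)$. The upper bound follows from $\tau_m\le\lambda(m\wedge m_0)+\rho(\sum_{m_0<k\le m}k^{-2s})^{1/2}$. For the lower bound take the best of three feasible sequences: $t_k=\lambda$ for $k\le m\wedge m_0$; the constant $t_k=\rho m^{-s-1/2}$ if $m>m_0$; and, for $s=1/2$, $t_k=\rho/(k\sqrt{\log(em/m_0)})$ for $m_0<k\le m$.

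Put $\Psi[f]=\max_l\min\{\rho^2l^{-2s},f(l)\}$. For nondecreasing $f,g$ we have $\Psi[f\wedge g]=\Psi[f]\wedge\Psi[g]$ and $\Psi[f+g]\asymp\Psi[f]+\Psi[g]$. Also, for $b=0,1,2$,
$$\Psi[xl^b]\asymp\rho^2\wedge\rho^{2b/(2s+b)}x^{2s/(2s+b)} .$$
Considering $l\le r$ and $l\ge r$ separately, we get
$$nV_l\asymp\min\{\tau_r^2+\sigma^2l(\tau_r+\sigma^2r),\ \tau_l^2+\sigma^4l^2\}.$$
It remains to evaluate $\Psi[\tau_l^2/n]$. If $n\le m_0$, both it and $\bar\tau(m_0)^2/n$ are at least of order $\lambda^2m_0$, so the first of the three numbers prevails. If $n>m_0$, it is of order $\bar\tau(n)^2/n$. The upper bound holds because $\rho^2l^{-2s}\le\tau_n^2/n$ for $l\ge n$. For the lower bound take $l$ of order $m_0$, $n/\log(en/m_0)$ or $n$, in the three cases respectively. ∎

For example, if $r=\lambda=\rho=1$ and $\sigma\le1$, the rate is $n^{-1}+(\sigma^2/n)^{2s/(2s+1)}$, whereas (1) is of order $n^{-2s/(2s+1)}$. If $r=\infty$, $\lambda=\rho=1$ and $\sigma\to0$, the rate becomes $1/n$, $(\log n)/n$ or $n^{-2s}$, according as $s>1/2$, $s=1/2$ or $s<1/2$.

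## 4. Adaptive estimation

We combine linear aggregation (Nemirovski, 2000) with blockwise shrinkage (see Cavalier and Tsybakov, 2001). Let $l_j=2^j$ for $j\ge0$ and $l_{-1}=0$. Put $D_j=I^{(l_j)}-I^{(l_{j-1})}$ and $A_{[j]}=A^{(l_j)}-A^{(l_{j-1})}$. The blocks $A_{[j]}$ are mutually orthogonal.

If $n<64$, set $\hat K=0$. Otherwise split the sample into two halves. From the first half compute $G_j=\hat A^{(l_j)}_{[j]}/\|\hat A^{(l_j)}_{[j]}\|_2$, with $G_j=0$ if the block vanishes. From the empirical covariance $R'$ of the second half compute
$$\hat\theta_j=\langle R'-\sigma^2I,G_j\rangle,\quad \hat w_j=\operatorname{tr}R'^{(l_j)},\quad \hat u_j=\operatorname{tr}(G_jD_jR'D_jG_j),\quad \hat t_j=\sqrt{\hat w_j\hat u_j/n}.$$
The estimator is
$$\hat K=\sum_{j\ge0}\operatorname{sign}(\hat\theta_j)\,(|\hat\theta_j|-\hat t_j)_+\,G_j .$$

**Theorem 5.** *For all $K$ and $n$,*
$$\mathbb E\|\hat K-K\|_2^2\le C\inf_{l\in\{0,1,2,4,\dots\}}\big\{\|K-K^{(l)}\|_2^2+v_l(K)\big\}+C\sigma^4/n .$$
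*Consequently, on every class $\mathcal K_r(a,\lambda)$ the risk of $\hat K$ is at most $C(\psi_n+\sigma^4/n)$.*

*Proof.* For $n<64$ use $\|K^{(l)}\|_2^2\le nv_l(K)$. Let $n\ge64$, fix $l=l_J$ with $J\ge-1$, and put $\tau=\operatorname{tr}K^{(l)}$. Let $\theta_j,w_j,u_j$ be the means of $\hat\theta_j,\hat w_j,\hat u_j$ given the first half, and let $\xi_j=\hat\theta_j-\theta_j$. The error of soft thresholding is at most $\min(|\theta_j|,2\hat t_j)+(|\xi_j|-\hat t_j)_+$. Hence
$$\|\hat K-K\|_2^2\le2\|K-K^{(l)}\|_2^2+\sum_{j\le J}\big(\|(\hat A^{(l_j)}-K)_{[j]}\|_2^2+8\hat t_j^2\big)+2\sum_{j\ge0}(|\xi_j|-\hat t_j)_+^2.\tag{5}$$

In the middle sum insert the matrix $\tilde K$ of the first half. The blocks of $\tilde K-K$ contribute at most $C\tau^2/n$ in total. The bounds (3) form a geometric series with sum at most $Cv_l(K)$. Next, $\mathbb E\hat t_j^2\le3\,\mathbb E w_ju_j/n$, where $w_j\le\tau+\sigma^2l_j$ and $u_j\le\sigma^2+\operatorname{tr}(D_jK)$. Since $J+1\le l$, the thresholds also contribute at most $Cv_l(K)$.

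For the last sum, condition on the first half and consider $j$ with $G_j\ne0$. Put $\nu_j=\|\Sigma^{(l_j)}\|_\infty$ and $\nu=\lambda_1+\sigma^2$. From $G_j=D_jG_j+I^{(l_{j-1})}G_jD_j$ we get
$$\mathbb E\xi_j^2\le Cn^{-1}\|(\Sigma^{(l_j)})^{1/2}G_j(\Sigma^{(l_j)})^{1/2}\|_2^2\le C\nu_ju_j/n .$$
As $\xi_j$ is a Gaussian polynomial of degree two, $\mathbb E\xi_j^{12}\le C(\mathbb E\xi_j^2)^6$. The ratios $\hat w_j/w_j$ and $\hat u_j/u_j$ are convex combinations of variables $\chi^2_k/k$ with $k\ge32$. By Jensen's inequality their moments of order $-8$ are at most $2^8$. Hölder's inequality now gives
$$\mathbb E(|\xi_j|-\hat t_j)_+^2\le\mathbb E\,\xi_j^6\hat t_j^{-4}\le C\frac{\nu_j^3u_j}{nw_j^2}\le\frac Cn\min\Big(\nu,\frac{\nu^3}{w_j^2}\Big)(w_j-w_{j-1}).$$
Here we used $\nu_j\le\nu\wedge w_j$ and $u_j\le w_j-w_{j-1}$. The sum over $j$ is at most
$$Cn^{-1}\int_0^\infty\min(\nu,\nu^3x^{-2})\,dx=2C\nu^2/n .$$
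Since $\nu\le\tau+\|K-K^{(l)}\|_2+\sigma^2$, the first claim follows from (5). For the second, repeat the proof of Theorem 3, rounding $l$ up to a power of two. ∎

The term $\sigma^4/n$ is absorbed by $\psi_n$ once $\lambda\wedge a_1^{-1}\ge\sigma^2/\sqrt n$. Some additive term is necessary. An estimator with risk at most $C\psi_n$ on all classes would have zero risk at $K=0$, as we see by letting $\lambda\to0$. It would then vanish almost surely for every $K$, because the laws of the data are equivalent.

## 5. Minimax lower bound

**Theorem 6.** *For all $a,r,\lambda,\sigma,n$, we have $\mathfrak R_n(\mathcal K_r(a,\lambda))\ge c\psi_n$.*

*Proof.* Write $\mathcal K=\mathcal K_r(a,\lambda)$ and assume $\psi=\psi_n>0$. It suffices to work in the dilated class $C_0\mathcal K$ for an absolute constant $C_0\ge1$. Indeed, rescaling the data and adding independent noise turns a sample for $K$ into a sample for $K/C_0$. Hence $\mathfrak R_n(C_0\mathcal K)\le C_0^2\mathfrak R_n(\mathcal K)$.

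Let $l$ attain the maximum in (2). Put $m=r\wedge l$ and $\mu=\sqrt{\psi/m}$, so that $\mu\le\lambda$ and $a_l^2\psi\le1$. Take a nonincreasing maximizer $t^*$ for $\tau_m$. Set $t_k=t_k^*\vee\mu$ for $k\le m$, and $t_k=0$ for $m<k\le l$. Then $t_k\le\lambda$ and $\sum a_k^2t_k^2\le2$. With
$$d_j=t_j+\sigma^2,\qquad p=\sum_{k\le m}d_k,\qquad q=\sum_{j\le l}d_j,$$
we have $\psi\le pq/n$ and $q\ge p\ge m(\mu+\sigma^2)$.

*Case $q\le2d_1$.* Put $h=\sqrt\psi/2$, so that $h\le d_1/\sqrt n$. We also have $h\le t_1$. This is clear for $l=1$, and for $l\ge2$ it follows from $m\mu+2\sigma^2\le q\le2d_1$. The covariances $t_1e_1e_1^\top$ and $(t_1+h)e_1e_1^\top$ lie in $3\mathcal K$. The Kullback–Leibler divergence between the two samples is at most $nh^2/(4d_1^2)\le1/4$. The two-point bound gives the claim.

*Case $q>2d_1$.* Below, $k$ runs over the odd integers up to $m$ and $j$ over the even integers up to $l$. By monotonicity, $\sum_kd_k\ge p/2$ and $\sum_jd_j\ge q/4$. Put $b_{jk}^2=\psi d_jd_k/(pq)$. Then
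$$b_{jk}^2\le d_jd_k/n,\qquad \psi/8\le\sum b_{jk}^2\le\psi .$$
For independent random signs $\epsilon_{jk}$ define
$$H_{jk}=\frac{\epsilon_{jk}b_{jk}}{\sqrt{t_k}},\qquad y_k=\sqrt{t_k}\,e_k+\sum_jH_{jk}e_j,\qquad K_\epsilon=\sum_ky_ky_k^\top+\sum_jt_je_je_j^\top .$$
This covariance has rank at most $m$, and its $(j,k)$ entry is $\epsilon_{jk}b_{jk}$. Since $d_k/t_k\le1+\sigma^2/\mu\le p/(m\mu)$, we have
$$H_{jk}^2\le\mu d_j/q.\tag{6}$$

We first check membership in the class. Gaussian comparison, Chevet's inequality and (6) give
$$\mathbb E\|H\|_\infty\le C\big(\sqrt\mu+\sqrt{m\mu d_1/q}\,\big)\le C\sqrt\lambda,$$
because $m\mu d_1/q\le t_1$. Moreover, $\|K_\epsilon\|_\infty\le2\lambda+\|H\|_\infty^2$. Next, $K_\epsilon$ is the sum of $\operatorname{diag}(t)$, of the symmetrized matrix $(\epsilon_{jk}b_{jk})$, and of $HH^\top$. The first two have $\|\cdot\|_a^2\le2$. By (6),
$$\mathbb E\sum_{j\ne j'}(HH^\top)_{jj'}^2\le m\mu^2=\psi,\qquad (HH^\top)_{jj}\le t_j+m\mu/l .$$
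As $l(m\mu/l)^2\le\psi$, we obtain $\mathbb E\|K_\epsilon\|_a\le C$. By Markov's inequality, $K_\epsilon\in C_0\mathcal K$ with probability at least $1-e^{-4}/32$ for a suitable $C_0$.

Now flip one sign $\epsilon_{jk}$. Only $y_k$ changes, say to $y_k'$. Put $\Sigma_0=\sigma^2I+\sum_jt_je_je_j^\top$, $u=\Sigma_0^{-1/2}y_k$ and $u'=\Sigma_0^{-1/2}y_k'$. By (6),
$$\|u'\|^2=\|u\|^2\le t_k/\sigma^2+\mu l/q\le2t_k/\sigma^2,\qquad \|u-u'\|^2\le4d_k/(nt_k).$$
Removing the other $y$'s from the covariance can only increase the divergence. The divergence between the two samples is therefore at most
$$\frac n2\,\frac{\|u\|^4-\langle u,u'\rangle^2}{1+\|u\|^2}\le\frac n2\,\frac{\|u\|^2}{1+\|u\|^2}\|u-u'\|^2\le4 .$$
The two error probabilities of any test of $\epsilon_{jk}$ thus sum to at least $e^{-4}/2$ (Tsybakov, 2009, Chapter 2). By Assouad's argument, the Bayes risk for the loss $\sum(\hat K_{jk}-\epsilon_{jk}b_{jk})^2$ is at least $\frac14e^{-4}\sum b_{jk}^2$. We may assume $|\hat K_{jk}|\le b_{jk}$, so this loss never exceeds $4\sum b_{jk}^2$. Discarding the event $K_\epsilon\notin C_0\mathcal K$ then removes at most half of the lower bound. ∎

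## 6. Exact asymptotics of the minimax risk

Fix $s,\rho,\lambda,\sigma>0$ and $r<\infty$, and let $n\to\infty$. Constants may now depend on all fixed quantities. Put
$$\alpha=\frac{2s}{2s+1},\qquad N=n^{1/(2s+1)},\qquad \varepsilon=\sqrt{N/n}=N^{-s},$$
so that $\varepsilon^2=n^{-\alpha}$. For $w_0(x)=x^{-s}-1$ on $(0,1]$, let $A_0=\int w_0/(1+w_0)$ and $B_0=\int x^{2s}w_0$. Pinsker's constant is
$$\mathsf P=A_0/B_0^{1-\alpha}=(2s+1)^{1-\alpha}\big(s/(s+1)\big)^{\alpha}.$$

A *profile of size $p$* is a step function $T$ on $(0,\infty)$, with bounded support, whose values are nonnegative definite $p\times p$ matrices. For a $p\times p$ matrix $\omega\ge0$ put
$$M=\int T,\qquad g_\omega=T^{1/2}(I+T^{1/2}\omega T^{1/2})^{-1}T^{1/2},\qquad F(\omega)=M-\int g_\omega .$$
The map $F$ is continuous and monotone, with $0\le F\le M$. Its iterates starting from $M$ therefore decrease to its largest fixed point, which we call $Q$. Define $\gamma_0=0$ and
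$$\gamma_p=\sup_{T\ne0}\frac{\operatorname{tr}M^2-\operatorname{tr}Q^2}{\big(\operatorname{tr}(M\int x^{2s}T)\big)^{1-\alpha}},\tag{7}$$
where $T$ ranges over profiles of size $p$. The number $\gamma_p$ depends only on $s$ and $p$. The ratio in (7) is invariant under $T\mapsto c^{-1/2}T(\cdot/c)$. Finally, for $0\le m\le r$ put
$$\mathsf C_m=\max_{t\in[0,\lambda]^m}\Big(\rho^2-\sum_{k\le m}k^{2s}t_k^2\Big)_+^{1-\alpha}\Big[(2\mathsf P)^{1/\alpha}\sigma^2\sum_{k\le m}(t_k+\sigma^2)+\gamma_{r-m}^{1/\alpha}\sigma^4\Big]^\alpha .$$

**Theorem 7.** *The numbers $\gamma_p$ are finite, and*
$$\lim_{n\to\infty}n^{\alpha}\,\mathfrak R_n\big(\overline{\mathcal K}_r(s,\rho;\lambda)\big)=\max_{0\le m\le r}\mathsf C_m .$$
*The limit is attained by an estimator that does not depend on $r,\rho,\lambda$.*

In $\mathsf C_m$, the first $m$ eigenvalues are much larger than $\varepsilon$ and the others are of order $\varepsilon$. The term $\mathsf C_r$ does not involve the $\gamma_p$, and is the Pinsker-type constant.

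**Corollary 8.** *For all sufficiently small $\sigma$, the limit equals*
$$\mathsf C_r=2\mathsf P\max_{t\in[0,\lambda]^r}\Big(\rho^2-\sum_kk^{2s}t_k^2\Big)_+^{1-\alpha}\Big(\sigma^2\sum_k(t_k+\sigma^2)\Big)^\alpha .$$
*If $s>1/2$ and $\sigma$ is sufficiently large, the limit is strictly greater than $\mathsf C_r$.*

*Proof.* As $\sigma\to0$, the quantity $\sigma^{-2\alpha}\mathsf C_m$ tends to $2\mathsf P\max_t(\rho^2-\sum k^{2s}t_k^2)_+^{1-\alpha}(\sum t_k)^\alpha$. This is strictly increasing in $m$, since a small new coordinate has a linear gain and a quadratic cost. The first claim follows.

As $\sigma\to\infty$, we have $\mathsf C_0/\mathsf C_r\to\gamma_r/(2\mathsf Pr^\alpha)$. Let $w\ge0$ be a nonzero step function on $(0,1]$, and put
$$A=\int\frac w{1+w},\qquad B=\int x^{2s}w,\qquad q^2=\int\frac{w^2}{1+w},\qquad y=\frac A{q^2}.$$
The profile $T=(w/q)I_r$ has $Q=qI_r$ and $M=q(1+y)I_r$. Hence
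$$\gamma_r\ge r^\alpha\frac{2A}{B^{1-\alpha}}\cdot\frac{1+y/2}{(1+y)^{1-\alpha}} .$$
By approximation we may take $w=w_0\wedge h$. Then $A\ge A_0-h^{-1-1/s}$, $B\le B_0$ and $y\ge A/h$. Since $1-\alpha<1/2$, the last factor is at least $1+c/h$ for large $h$. So $\gamma_r>2\mathsf Pr^\alpha$. ∎

The proof of Theorem 7 uses one random matrix lemma. Let $T$ be constant on intervals $J_i$ that partition $(0,c]$, and zero beyond $c$. Put $d=\lfloor cN\rfloor$, and let $E_i$ project $\mathbb R^d$ on the coordinates $j$ with $j/N\in J_i$. Let
$$Z=\varepsilon^{-1}\Big(n^{-1}\sum_{i\le n}z_iz_i^\top-I\Big),$$
with independent standard normal $z_i\in\mathbb R^d$. We identify $d\times p$ matrices with elements of $\mathbb R^d\otimes\mathbb R^p$. A $d\times d$ matrix acts on the first factor, a $p\times p$ matrix acts on the second, and $T$ acts on row $j$ as $T(j/N)$. For an operator $A$ on this space, $A_{jj}$ denotes its $j$-th diagonal $p\times p$ block. Random limits are in probability.

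**Lemma 9.** *Let $\nu\ge0$, and let $\omega>0$ satisfy $\omega=F(\omega)+\nu I$. Put*
$$\mathcal L=I+T^{1/2}(M+\nu-Z)T^{1/2},\qquad \mathcal G=T^{1/2}\mathcal L^{-1}T^{1/2}.$$

*(i) There is $c_0>0$ such that $\mathbb P(\mathcal L\ge c_0I)\to1$. Moreover, $N^{-1}\sum_j\mathcal G_{jj}\to\int g_\omega$.*

*(ii) Let $\nu=0$, let $U$ be deterministic with $U^\top E_iU\to\int_{J_i}T$ for all $i$, and put $\hat U=\mathcal G(U\omega)$. Then $U^\top\hat U\to\omega$ and $\hat U^\top\hat U\to\omega$. If $\phi$ is a bounded deterministic vector with $\phi^\top E_iU\to0$ for all $i$, then $\phi^\top\hat U\to0$ and $\phi^\top Z\hat U\to0$.*

*Proof.* Since $d/n\to0$, the spectral distribution of $Z$ tends to the semicircle law of variance $c$ (Bai and Yin, 1988). By (4), $\|Z\|_\infty\le2\sqrt c+o_P(1)$. Being orthogonally invariant, $Z$ can thus be coupled with a GOE matrix with the same eigenvectors so that their difference is $o_P(1)$ in spectral norm.

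We use the strong asymptotic freeness of GOE and deterministic matrices (Fan, Sun and Wang, 2021), which extends to matrix coefficients (Male, 2012, Proposition 7.3). It states that, for every polynomial in $Z$ and the $E_i$, the normalized trace and the norm converge to those of the same polynomial in a semicircular element and projections free from it.

The limit has a standard model on $\bigoplus_{k\ge1}L_2(0,c)^{\otimes k}$ (Shlyakhtenko, 1997). Step functions $b$ act on the first tensor factor, and $Z$ becomes $\ell+\ell^*$, where $\ell\xi=\mathbf 1\otimes\xi$. The limit of $N^{-1}\operatorname{tr}$ is $\langle\mathbf 1,\cdot\,\mathbf 1\rangle$. We have $\ell^*b\ell=\int b$, and $\ell^*$ vanishes on the first summand.

Write $g=g_\omega$, $\mathcal S(C)=\int gCg$ and $\Lambda=\int g\omega T\omega g$. The identities
$$T-g=T\omega g=g\omega g+g\omega T\omega g\tag{8}$$
give $\mathcal S(\omega)=\omega-\nu I-\Lambda$. If $\nu=0$, then $\Lambda>0$: indeed, $\Lambda x=0$ implies $(T-g)x=0$ almost everywhere, and so $\omega x=0$. In all cases $\mathcal S(\omega)<\omega$, so the powers of $\mathcal S$ decay geometrically. The same holds for the powers of $g\ell$, since $((g\ell)^k)^*C(g\ell)^k=\mathcal S^k(C)$.

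Put $\tilde g=(I+T^{1/2}\omega T^{1/2})^{-1}$ and $\tilde\ell=T^{1/2}\ell T^{1/2}$. Since $M+\nu=\omega+\ell^*g\ell$, the limit of $\mathcal L$ factors, in the manner of Lehner (1999), as
$$(I-\tilde g\tilde\ell)^*\,\tilde g^{-1}\,(I-\tilde g\tilde\ell).$$
The outer factors are invertible because $(\tilde g\tilde\ell)^{k+1}=\tilde gT^{1/2}\ell(g\ell)^kT^{1/2}$. This proves the first claim, and the convergence extends to $\mathcal L^{-1}$ by polynomial approximation. The limit of $\mathcal G$ is $\sum_{i,k\ge0}(g\ell)^ig(\ell^*g)^k$. On the first summand, the compression of this operator is $g$. For a constant matrix $C$, the compression of the limit of $\mathcal GC\mathcal G$ is $g\big(\sum_k\mathcal S^k(C)\big)g$. This proves (i).

For (ii), let $A$ be a $d\times d$ block of $\mathcal G$, $Z\mathcal G$ or $\mathcal GC\mathcal G$. Its law is invariant under orthogonal conjugation within the ranges of the $E_i$. Computing the mean and variance under a Haar conjugation gives, for bounded deterministic $u,u'$,
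$$u^\top Au'=\sum_i\langle E_iu,u'\rangle\frac{\operatorname{tr}(E_iA)}{\operatorname{tr}E_i}+o_P(1).$$
This yields the claims on $\phi$, and also $U^\top\hat U\to\int T\omega g=\omega$. Finally, $\mathcal S$ is self-adjoint and $\Lambda=\omega-\mathcal S(\omega)$, so
$$\operatorname{tr}(C\hat U^\top\hat U)\to\operatorname{tr}\Big(\Lambda\sum_k\mathcal S^k(C)\Big)=\operatorname{tr}(C\omega).\qquad ∎$$

*Proof of Theorem 7.* By scaling we may take $\sigma=1$. For $t\in[0,\lambda]^m$ put $\theta=\sum_{k\le m}(t_k+1)$ and $p=r-m$. By Hölder's inequality, $\mathsf C_m$ is the maximum of
$$2\mathsf P\theta^\alpha\rho_1^{2(1-\alpha)}+\gamma_p\rho_2^{2(1-\alpha)}\quad\text{subject to}\quad\rho_1^2+\rho_2^2+\sum_{k\le m}k^{2s}t_k^2\le\rho^2.\tag{9}$$

**Lower bound.** Fix $m$, $t\in(0,\lambda)^m$, and $\rho_1,\rho_2>0$ satisfying the constraint strictly. Fix a small $\eta>0$.

*Step 1: the prior.* We take $K=K_1+K_2$ with independent terms, omitting $K_1$ if $m=0$ and $K_2$ if $p=0$. Define $\kappa$ by $\theta\kappa^{2s+1}B_0=\rho_1^2$. Let $\beta_{jk}$ be i.i.d. with a smooth compactly supported density, second moment at most 1, and Fisher information at most $1+\eta$. For $k\le m$ and $\eta\kappa N<j<\kappa N$ set
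$$B_{jk}=\beta_{jk}\sqrt{\frac{t_k+1}{n}\,w_0\Big(\frac j{\kappa N}\Big)},\qquad y_k=\sqrt{t_k}\,e_k+t_k^{-1/2}\sum_jB_{jk}e_j,\qquad K_1=\sum_ky_ky_k^\top .$$

Next take a profile $T$ of size $p$, positive definite on its support $(0,c]$, with $\operatorname{tr}(M\int x^{2s}T)=\rho_2^2$. Such profiles suffice to approach the supremum (7). Indeed, we may add a small multiple of $I$ and rescale, and limits of fixed points are fixed points, hence at most $Q$. Let $K_2=\varepsilon UU^\top$, where $U$ has independent rows $\mathcal N(0,T(j/N)/N)$, $j\le d$.

By the law of large numbers, $\|K\|_{s,2}^2\le\sum k^{2s}t_k^2+\rho_1^2+\rho_2^2+o_P(1)$. The cross term between $K_1$ and $K_2$ is negligible, because in this norm $K_1$ is carried by its first $m$ columns, where $K_2$ is $o_P(1)$. So, with probability tending to one, $K$ is in the class and within $C\varepsilon$ of $\operatorname{diag}(t)$. Projecting an estimator on this ball makes $\varepsilon^{-2}$ times its loss uniformly integrable. The minimax risk is therefore at least the Bayes risk minus $o(\varepsilon^2)$.

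*Step 2: the entries with $k\le m<j$.* Reveal $U$. The Fisher information for $B_{jk}$ can only increase if $K_2$ is removed. It then equals
$$\tfrac n2\operatorname{tr}(\Sigma^{-1}\partial\Sigma)^2=n(1+o(1))/(t_k+1),$$
uniformly on the support of the prior. By the van Trees inequality (Gill and Levit, 1995), these entries and their transposes contribute at least
$$\frac{2\theta\kappa\,\varepsilon^2}{1+\eta+o(1)}\int_\eta^1\frac{w_0}{1+w_0}.$$
As $\eta\to0$, the coefficient of $\varepsilon^2$ tends to $2\theta\kappa A_0$, which is the first term of (9).

*Step 3: the entries with $j,k>m$.* Reveal $K_1$ and the parts of the signals due to it. We are left with a sample from $\Sigma=I+\varepsilon UU^\top$ in $\mathbb R^d$. The first $m$ rows and columns of $UU^\top$ are negligible. It thus suffices to show that the Bayes risk for $UU^\top$ is at least $\operatorname{tr}M^2-\operatorname{tr}Q^2-o(1)$.

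Reveal also $\sqrt{\nu N}\,U$ plus standard Gaussian noise, where $0<\nu<1$. Let $\bar U$ and $\Gamma$ be the posterior mean and covariance of $U$. The Gaussian channel identity (Payaró and Palomar, 2009) states that
$$\frac d{d\nu}\mathbb E\operatorname{tr}\Gamma=-N\,\mathbb E\|\Gamma\|_2^2 .$$
Hence $\int_0^1\mathbb E\|\Gamma\|_2^2\,d\nu=O(1/N)$. After passing to a subsequence of any given subsequence, $\mathbb E\|\Gamma\|_2^2\to0$ for almost every $\nu$. Fix such a $\nu$. Choose $\omega=F(\omega)+\nu I$, which exists by monotone iteration.

Put $Y=(R^{(d)}-I)/\varepsilon$. Writing $R^{(d)}=\Sigma^{1/2}(I+\varepsilon Z)\Sigma^{1/2}$, we get $Y=UU^\top+Z+o_P(1)$ in spectral norm. The gradient in $U$ of the log-likelihood of the sample is $N\Sigma^{-1}(Y-UU^\top)\Sigma^{-1}U$. Since $U^\top U\to M$, the posterior density $\pi$ satisfies
$$-N^{-1}\nabla\log\pi(U)=(T^{-1}+M+\nu-Y)U-y+e,$$
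where $y$ depends only on the data and $\mathbb E\|e\|_2^2\to0$ under the joint law. Integration by parts against $U-\bar U$ gives, in nuclear norm,
$$(T^{-1}+M+\nu-Y)\Gamma=N^{-1}I+o_P(1).$$
We have $\|\Gamma\|_1=O_P(1)$ and $\|UU^\top\Gamma\|_1\le\sqrt p\,\|UU^\top\|_2\|\Gamma\|_2\to0$. So $Y$ may be replaced by $Z$. By Lemma 9(i), $\Gamma=\mathcal G/N+o_P(1)$ in nuclear norm, and
$$\bar U^\top\bar U=\mathbb E[U^\top U\mid\text{data}]-\sum_j\Gamma_{jj}\to M-\int g_\omega=F(\omega).$$
The posterior mean of $UU^\top$ is within $\sqrt p\,\|\Gamma\|_2$ of $\bar U\bar U^\top$. By uniform integrability, the Bayes risk tends to $\operatorname{tr}M^2-\operatorname{tr}F(\omega)^2$. As $\nu\to0$, every limit point of $\omega$ is a fixed point of $F$, hence at most $Q$.

This proves the lower bound. Taking $m=0$ and comparing with Corollary 4 shows that $\gamma_p<\infty$.

**Upper bound.**

*Step 1: aggregation.* Below we describe a countable list of rules, indexed by integer and rational parameters. Each rule builds from the data a space of finitely supported symmetric matrices, of dimension bounded in $n$.

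Set aside $n'=\lceil n/\log n\rceil$ observations, with empirical covariance $R'$. Apply an initial segment of the list to the other observations, and let $\mathcal V$ be the sum of the resulting spaces. Let the segment grow so slowly that $\dim\mathcal V\le\log n$. The estimator is the orthogonal projection of $R'-I$ on $\mathcal V$. Its risk is at most
$$\mathbb E\operatorname{dist}^2(K,\mathcal V)+2(\lambda+1)^2\dim\mathcal V/n'=\mathbb E\operatorname{dist}^2(K,\mathcal V)+o(\varepsilon^2).$$
It therefore suffices to approximate $K$ by an element of $\mathcal V$, and this element may depend on $K$. Since $n-n'\sim n$, we keep writing $n$ for the sample size.

Take a sequence $K=K_n$ in the class along which the normalized risk tends to the upper limit of its supremum. Passing to a subsequence, assume that $\lambda_k/\varepsilon\to\infty$ and $\lambda_k\to t_k$ for $k\le m$, and that $\lambda_k/\varepsilon$ converges to a finite limit for $k>m$. Split the spectral decomposition accordingly as $K=K_1+K_2$. Then $\|K\|_{s,2}^2=\|K_1\|_{s,2}^2+\|K_2\|_{s,2}^2$. By Lemma 1 we may assume that
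$$\|K_1\|_{s,2}^2\to\sum_{k\le m}k^{2s}t_k^2+\rho_1^2,\qquad \|K_2\|_{s,2}^2\to\rho_2^2,$$
and the constraint in (9) holds.

Fix a small $\delta$ with $1/\delta$ an integer. Let $L=\{j\le\delta N\}$, and let $H$ be its complement. On $L\times L$ we use $\hat A^{(|L|)}$. By Theorem 2, its error on this block is at most $C\delta\varepsilon^2$, with $C$ independent of $\delta$.

*Step 2: the large eigenvalues.* Let $\Pi$ project on the range of $K_1$, and let $\hat\Pi$ project on the $m$ leading eigenvectors of $R_{LL}$. Submatrices are padded with zeros. The rows of $K$ in $H$ have total norm $O(\varepsilon)$. So, for $k\le m$, the part of the $k$-th eigenvector in $H$ has norm $O(\varepsilon/\lambda_k)=o(1)$. It follows that $\|(K_1)_{HH}\|_2=o(\varepsilon)$. By (4), $\|(R-I)_{LL}-K_1\|_\infty=O_P(\varepsilon)$. The inequalities of Weyl and of Davis and Kahan then give
$$\|\hat\Pi-\Pi\|_\infty\to0,\qquad (I-\hat\Pi)K_1=O_P(\varepsilon),\qquad (I-\hat\Pi)K_1(I-\hat\Pi)=o_P(\varepsilon).\tag{10}$$

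For rational $\kappa>0$ put $h=\operatorname{diag}\big((1-(j/(\kappa N))^s)_+\big)$ and $G=hR_{HL}\hat\Pi$. Write $x_H=K_{HL}\Sigma_{LL}^{-1}x_L+\zeta$. Here $\zeta$ is independent of $x_L$, and its coordinates have variances at most $1+o(1)$. Given the coordinates in $L$, the mean of $G$ is
$$hK_{HL}\Sigma_{LL}^{-1}R_{LL}\hat\Pi=h(K_1)_{HL}+o(\varepsilon)$$
in mean square, because $\|K_{HL}\|_2=O(\varepsilon)$ and $\Sigma_{LL}^{-1}R_{LL}\hat\Pi-\Pi\to0$. Its total conditional variance is at most $(1+o(1))n^{-1}\operatorname{tr}(h^2)\operatorname{tr}(\hat\Pi R_{LL})$, and $\mathbb E\operatorname{tr}(\hat\Pi R_{LL})\to\theta$. Lemma 1 applied to $(K_1)_{LL}$ shows that $\|(K_1)_{HL}\|_{s,2}^2\le\rho_1^2+o(1)$. Hence
$$\limsup\varepsilon^{-2}\,\mathbb E\|G-(K_1)_{HL}\|_2^2\le\kappa^{-2s}\rho_1^2+\kappa\theta\int_0^1(1-x^s)^2dx .$$
The infimum of the right side over $\kappa$ is $\mathsf P\theta^\alpha\rho_1^{2(1-\alpha)}$.

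*Step 3: the small eigenvalues.* Take $c=1/\delta$ and intervals $J_i$ of length $\delta$. Write $K_2^{(d)}=\varepsilon UU^\top$, where the columns of $U$ are the last $p$ eigenvectors, multiplied by $\sqrt{\lambda_k/\varepsilon}$ and truncated at $d$. Along a further subsequence, $U^\top E_iU\to\int_{J_i}T$ for a profile $T$ that is constant on each $J_i$. Its mass $M$ is bounded uniformly in $\delta$. Comparing $x^{2s}$ with its value at the left end of each $J_i$ gives
$$\operatorname{tr}\Big(M\int x^{2s}T\Big)\le\rho_2^2+o_\delta(1),$$
where $o_\delta(1)\to0$ as $\delta\to0$. Also $\|K_2-K_2^{(d)}\|_2^2\le2\rho^2\delta^{2s}\varepsilon^2$.

Let $\Phi$ consist of the first $m$ eigenvectors, truncated to $L$. Then $\Phi^\top E_iU\to0$ for all $i$. Write $R^{(d)}=(\Sigma^{(d)})^{1/2}(I+\varepsilon Z)(\Sigma^{(d)})^{1/2}$. By (10), in spectral norm,
$$Y:=\varepsilon^{-1}(I-\hat\Pi)(R-I)^{(d)}(I-\hat\Pi)=UU^\top+(I-\Phi\Phi^\top)Z(I-\Phi\Phi^\top)+o_P(1).\tag{11}$$

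We have $Q=\int TQ^{1/2}(I+Q^{1/2}TQ^{1/2})^{-1}Q^{1/2}T$, so $T$ leaves $\ker Q$ invariant almost everywhere. After a fixed rotation of the columns of $U$, we can therefore write
$$T=T'\oplus T'',\qquad Q=Q'\oplus0,\qquad U=(U',U''),$$
where $Q'>0$ is a fixed point for $T'$. If $Q=0$, put $\hat K_2=0$. Otherwise apply Lemma 9 to $T',Q',U'$ with $\nu=0$, taking for $\phi$ the columns of $\Phi$ and of $U''$. With (11), this gives
$$(Y-Z)\hat U=U'Q'+o_P(1),\qquad \|UU^\top-\hat U\hat U^\top\|_2^2\to\operatorname{tr}M^2-\operatorname{tr}Q^2.\tag{12}$$

Consider $\hat{\mathcal L}=I+T'^{1/2}(M'-Y)T'^{1/2}$, where $M'=\int T'$. By (11), it differs from $\mathcal L$ by an operator of rank at most $2r^2$, plus $o_P(1)$. With probability tending to one, all but $2r^2$ of its eigenvalues therefore exceed $c_0/2$. By (12), the matrix $V=\mathcal L^{-1}T'^{1/2}(U'Q')$ satisfies $\hat{\mathcal L}V=o_P(1)$. Hence $V$ is within $o_P(1)$ of the span of the $2r^2$ lowest eigenvectors $V_i$ of $\hat{\mathcal L}$.

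Let $\mathcal U$ be the span of the columns of the matrices $(I-\hat\Pi)T'^{1/2}V_i$. Since $\hat U=T'^{1/2}V$ and $\hat\Pi\hat U\to0$, the columns of $\hat U$ are within $o_P(1)$ of $\mathcal U$. Let $\hat K_2$ be the projection of $K_2$ on the symmetric matrices with range in $\mathcal U$. Its error is at most $\|K_2\|_2=O(\varepsilon)$. Bounded convergence, (12) and (7) give
$$\limsup\varepsilon^{-2}\,\mathbb E\|\hat K_2-K_2\|_2^2\le\gamma_p\rho_2^{2(1-\alpha)}+o_\delta(1).$$
In the definition of $\mathcal U$ we may replace $T'$ by a nearby profile with rational values. Because of the spectral gap $c_0$, this changes the bound by an arbitrarily small amount.

*Step 4: conclusion.* A rule is specified by $m,r,\delta,\kappa$ and a rational profile. Its space is spanned by $\hat A^{(|L|)}$, by $G+G^\top$, and by the symmetric matrices with range in $\mathcal U$, with their $L\times L$ block set to zero. Outside $L\times L$ we approximate $K$ by $G+G^\top+\hat K_2$.

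The errors of Steps 2 and 3 are asymptotically orthogonal. Indeed, by (10), both
$$(G-(K_1)_{HL})(I-\hat\Pi)=-(K_1)_{HL}(I-\hat\Pi)\qquad\text{and}\qquad(\hat K_2-K_2)\hat\Pi=-K_2\hat\Pi$$
are $o(\varepsilon)$ in mean square. Adding the errors, we get
$$\limsup\varepsilon^{-2}\,\mathbb E\operatorname{dist}^2(K,\mathcal V)\le2\mathsf P\theta^\alpha\rho_1^{2(1-\alpha)}+\gamma_p\rho_2^{2(1-\alpha)}+o_\delta(1).$$
Letting $\delta\to0$ and using (9) completes the proof. ∎

**Remark 10.** The constants $\gamma_p$ are given by the variational problem (7), which we have not solved in closed form. For $r=\infty$, Corollary 4 gives the rate, but the exact constant remains open.

## References

Bai, Z.D., Yin, Y.Q. (1988). Convergence to the semicircle law. *Ann. Probab.* 16.

Baik, J., Ben Arous, G., Péché, S. (2005). Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. *Ann. Probab.* 33.

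Barbier, J., Reeves, G. (2020). Information-theoretic limits of a multiview low-rank symmetric spiked matrix model. arXiv:2005.08017.

Behne, J., Reeves, G. (2022). Fundamental limits for rank-one matrix estimation with groupwise heteroskedasticity. *AISTATS*.

Cai, T.T., Ma, Z., Wu, Y. (2015). Optimal estimation and rank detection for sparse spiked covariance matrices. *Probab. Theory Related Fields* 161.

Cai, T.T., Xia, D., Zha, M. (2024). Optimal differentially private PCA and estimation for spiked covariance matrices. arXiv:2401.03820.

Cavalier, L., Tsybakov, A.B. (2001). Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. *Math. Methods Statist.* 10.

Davidson, K.R., Szarek, S.J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces*, Vol. I.

Fan, Z., Sun, Y., Wang, Z. (2021). Principal components in linear mixed models with general bulk. *Ann. Statist.* 49.

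Gill, R.D., Levit, B.Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1.

Gupta, N., Sriperumbudur, B.K. (2026). Minimax optimal estimation of mean and covariance functions with spectral regularization. arXiv:2603.18311.

Hall, P., Müller, H.-G., Wang, J.-L. (2006). Properties of principal component methods for functional and longitudinal data analysis. *Ann. Statist.* 34.

Koltchinskii, V., Lounici, K., Tsybakov, A.B. (2011). Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.* 39.

Koltchinskii, V., Lounici, K., Tsybakov, A.B. (2016). Estimation of low-rank covariance function. *Stochastic Process. Appl.* 126, 3952–3967. arXiv:1504.03009.

Lehner, F. (1999). Computing norms of free operators with matrix coefficients. *Amer. J. Math.* 121.

Lelarge, M., Miolane, L. (2019). Fundamental limits of symmetric low-rank matrix estimation. *Probab. Theory Related Fields* 173.

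Male, C. (2012). The norm of polynomials in large random and deterministic matrices. *Probab. Theory Related Fields* 154.

Mergny, P., Ko, J., Krzakala, F. (2024). Spectral phase transition and optimal PCA in block-structured spiked models. arXiv:2403.03695.

Nemirovski, A. (2000). Topics in non-parametric statistics. *Lecture Notes in Math.* 1738.

Pak, A., Ko, J., Krzakala, F. (2023). Optimal algorithms for the inhomogeneous spiked Wigner model. arXiv:2302.06665.

Payaró, M., Palomar, D.P. (2009). Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels. *IEEE Trans. Inform. Theory* 55.

Pinsker, M.S. (1980). Optimal filtering of square integrable signals in Gaussian white noise. *Problems Inform. Transmission* 16.

Shlyakhtenko, D. (1997). Free quasi-free states. *Pacific J. Math.* 177.

Tsybakov, A.B. (2009). *Introduction to Nonparametric Estimation*. Springer.

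Yan, S., Yao, F. (2026). Functional principal component analysis: minimax optimality from sparse to dense designs and beyond. arXiv:2611.24228.

Yang, X., Sen, S., Lu, Y.M. (2026). Sharp spectral thresholds for multi-view spiked Wigner models. arXiv:2605.19894.

Yao, F., Müller, H.-G., Wang, J.-L. (2005). Functional data analysis for sparse longitudinal data. *J. Amer. Statist. Assoc.* 100.
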